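\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Qs}{\mathsf{Q}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{Admissible Theories of Geometrodynamics\\
from the constraints of massive spin-$1$ matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generic Einstein-type equation of Struckmeier, Vasak and Kirsch couples an arbitrary
curvature Lagrangian $\LL_R$ to the canonical energy-momentum tensor of spin-$0$ and spin-$1$
matter. It leaves open which $\LL_R$ yield a consistent theory. We settle this question for
metric-compatible connections and all $\LL_R$ that are analytic at flat space and contain the
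Hilbert term. Two conditions are imposed for any number of Klein-Gordon and Proca fields:
(i) the number of primary constraints stays that of the vacuum, and (ii) these constraints
commute. Exactly two families pass. Up to topological terms, the first consists of the
functions of the Hilbert-Holst scalar. The second carries one additional pseudoscalar mode.
It is labelled by a function of two variables and a function of one variable, the latter
governing correlated couplings to the Euler and Pontryagin densities. No assumption on ghosts
or on the degree of $\LL_R$ is made. Quadratic terms in the trace-free Ricci tensor and
propagating spin-$2$ torsion are excluded. For the Hilbert plus Riemann-squared Lagrangian,
a single Proca field already has four degrees of freedom instead of three.
\end{abstract}

\section{Introduction}
Noether's theorem for the diffeomorphism group relates curvature to matter by one equation,
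whatever Lagrangian $\LL_R$ is chosen for the free gravitational field. For a
metric-compatible connection it reads~\cite{SVK}
\begin{equation}\label{generic}
\vartheta_\nu{}^\mu\equiv
2\frac{\partial\LL_R}{\partial R^\eta{}_{\alpha\beta\mu}}R^\eta{}_{\alpha\beta\nu}
-\delta^\mu_\nu\LL_R=-\theta_\nu{}^\mu .
\end{equation}
The source $\theta$ is the \emph{canonical} energy-momentum tensor, because the field strength
of a massive vector field is formed with the torsionful connection. Ref.~\cite{SVK} obtains
this source for every $\LL_R$. It remarks that consistency must restrict $\LL_R$, but does not
determine the restriction. The Noether identities cannot supply it, as they hold for all
covariant Lagrangians. We show that it follows from the requirement that no constraint of the
free fields be lost through the coupling.

That derivative couplings to gravity can destroy constraints is known from the work of
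Isenberg and Nester, who also treated the initial value constraints of the
Einstein-Cartan-Proca system~\cite{IN}. Fabbri examined the same vector coupling for totally
skew-symmetric torsion~\cite{Fabbri}. Our two conditions adapt the test that Yo and Nester
applied to quadratic Poincar\'e gauge theory in vacuum~\cite{YN}. Their work and the stability
analysis of Ref.~\cite{BJMT} favour spin-$0$ torsion among the quadratic models. Beyond
quadratic order, Lagrangians of the Lorentz connection alone generically have eight degrees
of freedom~\cite{AK}, and Krasnov and Mitsou singled out General Relativity among them by its
primary and secondary constraints~\cite{KM}. Those analyses concern the vacuum, where the
coframe can be eliminated, and so do not decide to which coframe matter may couple. Particular
higher-curvature models with matter are studied in Refs.~\cite{KSSZ,PS}.

Here we treat all analytic $\LL_R$ at once and obtain a necessary and sufficient criterion.
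The general Lagrangian in Eq.~\eqref{generic} is a function of $30$ independent invariants.
The admissible ones depend on at most one function of two variables and one function of one
variable.

Section~\ref{sec:setting} fixes the notation and the two conditions, and
section~\ref{sec:result} presents the admissible Lagrangians. In sections~\ref{sec:one}
and~\ref{sec:two} each condition is converted into an equation for $\LL_R$ alone. These
equations are solved in section~\ref{sec:solve}. Sample Lagrangians follow in
section~\ref{sec:samples}. Two auxiliary propositions are proved in the appendices.

\section{The generic theory with massive vector fields\label{sec:setting}}
\subsection{Lagrangian and notation}
The gravitational variables are an orthonormal coframe $e^a$ of signature $(+,-,-,-)$ and a
Lorentz connection $\omega^{ab}$, with covariant derivative $D$ and curvature $R$. The
Lagrangian density is $L=(\LL_R+\LL_0)\det e$. Here $\LL_0$ is a sum of $n_s$ Klein-Gordon and
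$n_v$ Proca Lagrangians. Each of the latter has the form used in Ref.~\cite{SVK},
\begin{equation}\label{proca}
-\tfrac14f_{\mu\nu}f^{\mu\nu}+\tfrac12m^2a_ca^c,\qquad
f_{\mu\nu}=M_{\mu c}e^c_\nu-M_{\nu c}e^c_\mu,\qquad M_{\mu c}=D_\mu a_c ,
\end{equation}
with $m\neq0$. Varying $e$ at fixed $\omega$ and $a_c$ gives Eq.~\eqref{generic}. A Proca
field contributes $f^{\lambda\mu}M_{\nu\lambda}-\delta^\mu_\nu\LL_0$ to $\theta_\nu{}^\mu$.

Let $\VV$ be the space of bivectors, with the metric
$\langle X,Y\rangle=\frac14\epsilon_{abcd}X^{ab}Y^{cd}$ of signature $(3,3)$. The duality
operator $\star$ is symmetric for this metric, and $\star^2=-1$. We identify $X\in\VV$ with the
$2$-form $\frac14\epsilon_{abcd}X^{ab}e^c\wedge e^d$. The curvature is then an element of
$\VV\otimes\VV$, the second factor carrying the form indices, or equivalently an operator on
$\VV$. We write $(R,R')=\tr R^TR'$.

The antisymmetric part of this operator comprises the $15$ trace-free Ricci components. Its
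symmetric part comprises the Weyl parts $W,\bar W$, the nine-component pair commutator $C$,
and the two scalars
\[
\tau=\tr R=\tfrac12R^{ab}{}_{ab},\qquad\tilde\tau=\tr(\star R).
\]
The forms $(R,R)$ and $(\star R,R)$ are the Euler and Pontryagin densities. The momentum $P$
is defined by $\delta\LL_R=(P,\delta R)$. If $R\cdot h$ denotes the action of a matrix $h$ on
the form indices, then
\begin{equation}\label{theta-h}
\vartheta_c{}^\mu h^c_\mu=(P,R\cdot h)-\LL_R\tr h .
\end{equation}

We assume that $\LL_R$ is invariant under the proper orthochronous Lorentz group and analytic
near $R=0$, with
\begin{equation}\label{linear}
\LL_R=\ell\,(\tau\cos\Theta_0+\tilde\tau\sin\Theta_0)+O(R^2),\qquad\ell\cos\Theta_0\neq0 .
\end{equation}
The Hilbert Lagrangian has $\ell=-1/8\pi G$ and $\Theta_0=0$. By the \emph{vacuum} we mean
flat space without matter.

\subsection{The two conditions}
Consider a spacelike hypersurface $t=\mathrm{const}$. The indices $i,j,k,l,m$ are spatial. The
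canonical coordinates are $\omega_i$, $a_c$ and the scalars $\phi$. Let $B$ and $\pi$ be the
pull-backs of $R$ and $P$, so that $\pi$ is conjugate to $\omega_i$. The fields $\omega_0$ and
$e^a_0$ are the multipliers of the ten gauge constraints.

The coframe is not differentiated in $L$. Its components $e^a_i$ are therefore eliminated
together with the velocities, by means of $\partial L/\partial e^a_i=0$. The further primary
constraints correspond to the null vectors of the Hessian
\[
\Hs=\frac{\partial^2L}{\partial y\,\partial y},\qquad
y=\big(e^a_i,\;R_{0i},\;M_{0c},\;\partial_0\phi\big).
\]
We call $\LL_R$ \emph{admissible} if the following holds for all $n_s$ and $n_v$.
\begin{enumerate}
\item At all configurations near the vacuum that satisfy Eq.~\eqref{generic}, $\Hs$ has the
same rank as at the vacuum.
\item The corresponding primary constraints have vanishing Poisson brackets on all data near
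the vacuum that satisfy Eq.~\eqref{generic} and the Gauss law of the Lorentz group.
\end{enumerate}
If the first condition fails, a primary constraint is lost. If the second fails, Dirac's
algorithm fixes multipliers where it should produce secondary constraints. The importance of
the second condition for several Proca fields was stressed in Ref.~\cite{ED}.

\section{The admissible Lagrangians\label{sec:result}}
For an angle $\Theta$ put $z=\exp(\Theta\star)$ and
$x=\tr(zR)=\tau\cos\Theta+\tilde\tau\sin\Theta$. Let $Z=Z_1+Z_2\star$ with real $Z_1,Z_2$, and
consider
\begin{equation}\label{family}
\boxed{\LL_R=F(x,\Theta)+\tfrac12(ZR,R).}
\end{equation}
The function $F$ is analytic, with $F=0$ and $F_x=\ell$ at $(0,\Theta_0)$. There are two types.
\begin{description}
\item[Type I.] $\Theta=\Theta_0$ and $Z$ are constant.
\item[Type II.] $F_\Theta=0$ and $F_{\Theta\Theta}\neq0$ at $(0,\Theta_0)$, and $Z$ depends on
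$\Theta$ according to
\begin{equation}\label{Z}
\boxed{\frac{\dd Z}{\dd\Theta}=\zeta(\Theta)\exp(2\Theta\star),}
\end{equation}
with an arbitrary real analytic function $\zeta$. The angle $\Theta=\Theta(R)$ is the
stationary point of the right-hand side of Eq.~\eqref{family} near $\Theta_0$.
\end{description}

\begin{theorem}
An analytic Lagrangian of the form~\eqref{linear} is admissible if and only if it is of
type~I or type~II near $R=0$.
\end{theorem}

In the proof we set $\Theta_0=0$ and $\ell=1$. This is no restriction. The constant operator
$\exp(\Theta_0\star)$ commutes with $D$ and with Lorentz transformations, so that
$\exp(\Theta_0\star)R$ can serve as the curvature variable. The substitution maps both types to
themselves by shifting $\Theta$. The factor $\ell$ merely rescales $\vartheta$.

\section{Condition 1: constant number of primary constraints\label{sec:one}}
We work at a point where $e^a_\mu=\delta^a_\mu$, and write $h^c_i=\delta e^c_i$. Let
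$N\subset\VV$ be the three-dimensional space of spatial bivectors. It is totally null,
$N^\perp=N$. A change of the velocities $R_{0i}$ has the form
\[
\delta R=\rho=\dd t\wedge\alpha\in\VV\otimes N,
\]
with a $\VV$-valued $1$-form $\alpha$ on the hypersurface. We call $\alpha$ \emph{spatial} if
$\rho\in N\otimes N$, that is, if
\[
\alpha^{0k}=0,\qquad\alpha^{kl}=\epsilon^{klm}A_{mi}e^i
\]
for a $3\times3$ matrix $A$. An antisymmetric $A$ corresponds to
$\alpha^{kl}=v^ke^l-v^le^k$, which we abbreviate as $\alpha=v\wedge e$.

\subsection{The gravitational part of the Hessian}
At $R=0$ the response $\delta\vartheta$ to $\rho$ is that of the Hilbert term,
$\epsilon_{abcd}e^b\wedge\alpha^{cd}$. The components $\delta\vartheta_k{}^i$ are given by
$\epsilon_{klm}e^l\wedge\alpha^{0m}$, an invertible function of $\alpha^{0m}$. The components
$\delta\vartheta_0{}^i$ are proportional to the vector $v$ of the antisymmetric part of $A$.
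Hence
\begin{equation}\label{hilbert}
\delta\vartheta_k{}^i=0\quad\Leftrightarrow\quad\rho\in N\otimes N\qquad\text{at }R=0 .
\end{equation}
The map $\alpha\mapsto\delta\vartheta_c{}^i$ is onto, and its kernel consists of the spatial
$\alpha$ with symmetric $A$.

The gravitational Hessian at the vacuum is
$\Hs_0=-2\,\delta\vartheta_c{}^ih^c_i+\LL_R''(\rho,\rho)$. Its null vectors are therefore in
one-to-one correspondence with those of $\LL_R''$ restricted to symmetric $A$. By rotation
invariance this restriction is
\[
c_2\tr A_0^2+c_0(\tr A)^2,
\]
with $A_0$ the trace-free part of $A$. The corank $d_0$ of $\Hs_0$ receives the contribution
$5$ if $c_2=0$, and the contribution $1$ if $c_0=0$. If $c_2\ne0$, a spin-$2$ torsion mode
propagates.

\subsection{The matter part of the Hessian}
For a Proca field, $f_{0i}=M_{0c}e^c_i-M_{i0}$. The variation $\lambda=\delta M_{00}$ thus
enters $\Hs$ only through the term $2\lambda E^ih^0_i$, where $E^i=f_{0i}$. The variations
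$\delta M_{0k}$ and $\delta\partial_0\phi$ have non-degenerate blocks, and eliminating them
does not change the corank. What remains is
\begin{equation}\label{reduced}
\Hs_R(h,\alpha)+q(h)+2\sum_j\lambda_jE_j^ih^0_i .
\end{equation}
Here $\Hs_R$ stems from $\LL_R$, and the quadratic form $q$ is a sum over the matter fields.
The corank at the vacuum is $d_0+n_v$.

\subsection{Null vectors do not move the coframe\label{sec:probe}}
Assume condition~1. We use the elementary fact that, in a one-parameter family of quadratic
forms of constant rank, the derivative of the form vanishes on its kernel.

Take three Proca fields with $E^i_j=\varepsilon\delta^i_j$ and no magnetic field. Adding a
symmetric matrix $S$ to the matrix $M$ of the $j$th field adds $\pm\varepsilon S_{\nu j}$ to
$\theta_\nu{}^0$ and $\pm\varepsilon S_{\nu0}$ to $\theta_\nu{}^j$. These contributions span all
trace-free tensors. The trace is adjusted by a mass term, which can have either sign. For fixed
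small $\varepsilon$, every sufficiently small $R$ therefore solves Eq.~\eqref{generic} with
such matter. The matrices $S$ and the mass term can be chosen to depend smoothly on
$\varepsilon$.

Now add a fourth field with $a=0$ and $M=\sqrt s\,S$, where $S$ is symmetric and $s\ge0$. It
has $f=0$ and $\theta=0$. Its contribution to $q$ is
\[
-s\sum_{i<j}\big(S_{ic}h^c_j-S_{jc}h^c_i\big)^2 .
\]
The rank does not depend on $s$, so every null vector at $s=0$ obeys
$S_{ic}h^c_j=S_{jc}h^c_i$ for all symmetric $S$. Hence $h^0_i=0$ and
$h^k_i=\sigma\delta^k_i$ for some number $\sigma$.

To determine $\sigma$, vary $\varepsilon$ at fixed $R$ and $s=0$. Under
$e^k_i\to\Omega e^k_i$ at fixed momenta, the Hamiltonian density of the three electric fields
is
\[
\mathcal H(\Omega)=H_1\Omega^{-3}+H_2\Omega^{-1}+H_3\Omega^3 .
\]
Here $H_1=\frac32\varepsilon^2$, the coefficient $H_2$ is $\sum_jE_j^kM_{j,k0}$, and $H_3$ is
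the mass term. Eliminating the velocities from the Hessian gives
$q(\sigma\delta)=-\sigma^2\mathcal H''(1)$, and
\[
\mathcal H''(1)=12H_1+3\mathcal H(1)+\mathcal H'(1).
\]
The values $\mathcal H(1)=\theta_0{}^0$ and $\mathcal H'(1)=\theta_k{}^k$ are fixed by $R$. The
$\varepsilon$-derivative of~\eqref{reduced} on a null vector is thus $-36\varepsilon\sigma^2$,
which forces $\sigma=0$.

All null vectors consequently have $h=0$. For $h=0$ the null vector equations are
\[
\delta P\in\VV\otimes N,\qquad\delta\vartheta_k{}^i=0,\qquad
\delta\vartheta_0{}^i=\sum_j\lambda_jE^i_j,
\]
where $\delta P=\LL_R''(R)\rho$. The last equation merely determines
$\lambda_1,\lambda_2,\lambda_3$, and $\lambda_4$ is free. Defining
\[
\KK(R)=\big\{\alpha:\ \delta P\in\VV\otimes N,\ \ \delta\vartheta_k{}^i=0\big\},
\]
we conclude that for all small $R$
\begin{equation}\label{K}
\boxed{\dim\KK(R)=3+d_0 .}
\end{equation}
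In particular, $\KK$ is an analytic vector bundle near $R=0$.

By Eq.~\eqref{hilbert}, the elements of $\KK(0)$ are spatial, and those with symmetric $A$ span
at most $d_0$ dimensions. So $\dim\KK(0)\le3+d_0$ for any $\LL_R$. By rotation invariance,
equality means that $\KK(0)$ consists of
\begin{itemize}
\item all $v\wedge e$,
\item the symmetric trace-free $A$ if $c_2=0$,
\item the multiples of $A=1$ if $c_0=0$.
\end{itemize}

Conversely, let Eq.~\eqref{K} hold. Then $\alpha\mapsto\delta\vartheta_0{}^i$ maps $\KK(R)$
onto $\mathbb R^3$ at $R=0$, and hence nearby. For any matter fields this yields $d_0+n_v$ null
vectors with $h=0$, whether or not Eq.~\eqref{generic} is satisfied. The corank cannot exceed
its vacuum value. Condition~1 is thus \emph{equivalent} to Eq.~\eqref{K}.

\section{Condition 2: commuting primary constraints\label{sec:two}}
For $\alpha\in\KK(R)$ write $\delta P=\dd t\wedge\beta$. Let $\Phi$ be a primary constraint.
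Its gradient with respect to the momenta is a null vector $X=(\alpha,\lambda)$. Differentiating
the identity $\Phi=0$ with respect to any non-velocity argument $u$ of $L$ gives
$\partial\Phi/\partial u=-X(\partial L/\partial u)$.

Since $X$ changes neither $e$ nor $f$, it does not change the derivatives of $L$ with respect
to the matter fields and their gradients. Therefore
\[
\delta\Phi=\langle\alpha\wedge\delta\pi\rangle-\langle\beta\wedge\delta B\rangle
+(\text{variations of the matter momenta}).
\]
With $\delta B=D\delta\omega$, the bracket of two smeared constraints is, up to sign,
\[
\int\big\langle\alpha\wedge D\beta'-\alpha'\wedge D\beta\big\rangle .
\]
It vanishes for all smearings exactly if
\begin{equation}\label{B}
\boxed{\langle\alpha\wedge D\beta'\rangle=\langle\beta\wedge D\alpha'\rangle}
\end{equation}
for all sections $\alpha,\alpha'$ of $\KK$ over the hypersurface.

The matter fields have dropped out of Eq.~\eqref{B}. By Proposition~\ref{prop:source} in
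appendix~\ref{app:source}, all gravitational data near flat space can be completed by Proca
fields so as to satisfy Eq.~\eqref{generic} and the Gauss law. Moreover, every
$\alpha\in\KK$ then belongs to a null vector. Given condition~1, condition~2 is therefore
\emph{equivalent} to Eq.~\eqref{B} for unconstrained gravitational data.

Equation~\eqref{B} is linear in $\dd e$, $\omega$ and the first derivatives of $R$ and of the
sections. At a point these may be prescribed freely, subject only to the Bianchi identity
$DB=0$.

A constant topological term $\frac12(Z_0R,R)$ leaves $\KK$ unchanged and shifts $\beta$ by
$Z_0\alpha$. It affects neither Eq.~\eqref{K} nor Eq.~\eqref{B}.

\section{Discussion of the two conditions\label{sec:solve}}
\subsection{Types I and II are admissible}
Let $z\rho\in N\otimes N$. As $N$ is null, $\delta x=\tr(z\rho)=0$ at fixed $\Theta$. For
type~II we require in addition that $\rho$ preserve the stationarity condition at fixed
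$\Theta$,
\[
\big(F_x\star z+Z'R,\ \rho\big)=0,\qquad Z'=\dd Z/\dd\Theta .
\]
This is one linear equation, which reads $\tr A=0$ at $R=0$. We obtain nine dimensions for
type~I, where $d_0=6$, and eight for type~II, where $d_0=5$.

For these $\rho$, neither $x$ nor $\Theta$ changes. From $P=F_xz+ZR$ we get
$\delta P=Z\rho\in\VV\otimes N$. The $Z$-term of $L$ does not contain the coframe. So
$\delta\vartheta$ is $F_x$ times the Hilbert response to $z\rho$, and
$\delta\vartheta_k{}^i=0$ by Eq.~\eqref{hilbert}. Thus $\dim\KK(R)\geq3+d_0$. The reverse
inequality holds at $R=0$ and hence nearby, which proves Eq.~\eqref{K}.

With $\beta=Z\alpha$, the two sides of Eq.~\eqref{B} differ by
$\langle\alpha\wedge\dd Z\wedge\alpha'\rangle$. This is zero for type~I. For type~II,
Eq.~\eqref{Z} turns it into $\zeta\,\langle z\alpha\wedge\dd\Theta\wedge z\alpha'\rangle$,
which vanishes because $z\alpha$ and $z\alpha'$ take values in $N$.

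\subsection{Terms of second order in the curvature}
From now on let $\LL_R$ be admissible, and expand
\[
\LL_R=\tau+\tfrac12(R,\Qs R)+U_3+\dots .
\]
We know that $v\wedge e\in\KK(0)$. By rotation invariance, the associated $\beta$ equals
$Z_0(v\wedge e)$ with a constant $Z_0=Z_1+Z_2\star$. We subtract the corresponding topological
term. Then $\Qs$ annihilates $\Lambda^2N$, and by Lorentz invariance all antisymmetric $R$. On
the symmetric ones it mixes the two scalars and acts as
\[
\Qs(W,\bar W,C)=(\mu W,\bar\mu\bar W,\nu C),\qquad\mu\in\mathbb C,\quad\nu\in\mathbb R .
\]

Split the complexified $\VV$ into its self-dual and anti-self-dual parts. In a suitable basis
the metric is proportional to $\mathrm{diag}(1_3,-1_3)$, and $N=\{(u,u)\}$. A symmetric
curvature without scalar parts is a bilinear form
\[
\Psi=\begin{pmatrix}W&C\\C^T&\bar W\end{pmatrix},\qquad\Psi|_N=W+\bar W+C+C^T ,
\]
with symmetric trace-free $W,\bar W$ and arbitrary $C$. If $\Psi|_N=0$, the operator $\Psi$
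preserves $N$ and acts on it as $W+C$, up to a fixed factor.

A symmetric trace-free $A$ corresponds to $W=\bar W=-C\propto A$. Hence
$c_2\propto\mu+\bar\mu-2\nu$.

\subsection{Terms of third order: no propagating spin-$2$ torsion}
We show that $c_2=0$. For $w\in\Lambda^2N$ choose a section $\rho=w+\rho_1+O(R^2)$ of
$\dd t\wedge\KK$, linear in $w$, with $\rho_1$ linear in $R$. Then
\[
\delta P=\Qs\rho_1+U_3''(R)\,w+O(R^2).
\]
Apply Proposition~\ref{prop:commute} of appendix~\ref{app:commute} to the part of
Eq.~\eqref{B} that is linear in the curvature. It shows that the first-order term of
$\delta P$ lies in $N\otimes N$.

Next we use $\delta\vartheta_k{}^i=0$. By Eq.~\eqref{theta-h}, $\delta\vartheta$ is the Hilbert
response to $P^T\rho$, plus a term $(\delta P,R\cdot h)$ of second order. So
Eq.~\eqref{hilbert} gives
\[
\rho_1+(\Qs R)\,w\in N\otimes N .
\]
Put $R=\Psi$, and pair $\delta P$ with any $\Psi'$ for which
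$\Psi'|_N=(\Qs\Psi')|_N=0$. All elements of $N\otimes N$ drop out, and we are left with
\begin{equation}\label{cubic}
U_3'''(\Psi,\Psi',w)=\big(\Qs\Psi',(\Qs\Psi)\,w\big).
\end{equation}

The left-hand side is a Lorentz invariant that is symmetric in $\Psi,\Psi'$. The antisymmetric
curvatures carry the representations $(1,0)$, $(0,1)$ and $(1,1)$. The first two occur in
$\Psi\otimes\Psi'$ only antisymmetrically. The third occurs once in each of $W\otimes C$,
$\bar W\otimes C$ and $C\otimes C$. Denote by
$(C\times C')_{li}=\epsilon_{lkm}\epsilon_{ijn}C_{kj}C'_{mn}$ the mixed cofactor, and by $\Alt$
the antisymmetric part. With three constants $t_1,t_2,t_3$, Eq.~\eqref{cubic} becomes
\begin{multline}\label{cubic2}
\Alt\big[t_1(WC'+W'C)+t_2(C\bar W'+C'\bar W)+t_3\,C\times C'\big]\\
=\Alt\big[(\mu W+\bar\mu\bar W+\nu C+\nu C^T)(\mu W'+\nu C')\big].
\end{multline}

First take $W'=\bar W'=0$ and $C'=[u]$, the antisymmetric matrix of a vector $u$. For
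symmetric $C$ one has $C\times[u]=[Cu]$ and $2\Alt(C[u])=[(\tr C-C)u]$. With $W=\bar W=0$,
Eq.~\eqref{cubic2} thus gives
\[
t_3\,Cu=\nu^2(\tr C-C)u .
\]
A trace-free $C$ yields $t_3=-\nu^2$, whereas $C=1$ yields $t_3=2\nu^2$. Hence $\nu=t_3=0$.
Choosing $\Psi$ to be purely $W$, or purely $\bar W$, then gives $t_1=t_2=0$.

Now take $W'=\bar\mu s$, $\bar W'=-\mu s$ and $C'=\frac12(\mu-\bar\mu)s$, with $s$ symmetric
and trace-free. This $\Psi'$ is allowed. For $\Psi$ purely $W$ we find
$\mu^2\bar\mu\Alt(Ws)=0$ for all $W$ and $s$. So $\mu=0$, and therefore $c_2=0$.

\subsection{Terms of arbitrary order}
As $c_2=0$, the space $\KK(0)$ contains all trace-free $A$. The Lorentz transforms of
$\dd t\wedge\KK(0)$ span the space $\WW_0$ of the $34$ non-scalar curvature components. Indeed,
$\Lambda^2N$ projects onto every irreducible part of the antisymmetric curvatures, and the
symmetric trace-free $A$ project onto $W$, $\bar W$ and $C$. If $c_0=0$, the span also contains
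the direction $R=\star$.

By Proposition~\ref{prop:commute} with $j=0$, the operator $\Qs$ annihilates this span. The
quadratic part of $\LL_R$ is therefore
\[
\tfrac12k_1\tau^2\quad\text{if }c_0=0,\qquad
\tfrac12k_1\tau^2+\tfrac12k_3\Theta_1^2\quad\text{if }c_0\neq0,\qquad
\Theta_1=\frac{\tilde\tau+k_2\tau}{k_3}.
\]
The first form is that of type~I. The second is that of type~II with $Z(0)=0$ and
$F=x+\frac12k_1x^2+k_2x\Theta-\frac12k_3\Theta^2$, for which $\Theta=\Theta_1+O(R^2)$. Let
$\WW$ be the kernel of $\Theta_1$ if $c_0\neq0$, and the space of all curvatures if $c_0=0$.

We proceed by induction. Suppose that $\LL_R=\LL_*+U_n+O(R^{n+1})$, where $\LL_*$ is of the
respective type and $U_n$ is homogeneous of degree $n\geq3$. The linear equations defining
$\KK$ for the two Lagrangians have the same constant rank and agree below order $n-2$. Hence the
orthogonal projections of a given $\alpha_0\in\KK(0)$, for any fixed Euclidean inner product,
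yield sections $\rho$ and $\rho_*$ that agree below order $n-2$.

Let $\rho_0=\dd t\wedge\alpha_0$, and let $\hat\rho$ be the term of order $n-2$ in
$\rho-\rho_*$. The equations $\delta\vartheta_k{}^i=0$ of the two theories differ only at order
$n-1$. So Eq.~\eqref{hilbert} gives $\hat\rho\in N\otimes N$. In particular $\tr\hat\rho=0$,
and thus $\Qs\hat\rho$ is orthogonal to $\WW$. Furthermore,
\[
\delta P-\delta P_*=U_n''(R)\rho_0+\Qs\hat\rho+O(R^{n-1}).
\]

Both Lagrangians satisfy Eq.~\eqref{B}, and $\beta_*=O(R)$. We subtract the two identities and
keep the terms of order $n-2$. This shows that the leading part of $\beta-\beta_*$ satisfies the
hypothesis of Proposition~\ref{prop:commute} with $j=n-2$. It therefore equals
$c(R)\alpha_0$, and
\begin{equation}\label{hess}
U_n''(\rho_0,\rho')=c(R)\,(\rho_0,\rho')\qquad\text{for all }\rho'\in\WW .
\end{equation}

The same argument applies to every time direction. The spaces $\Lambda^2N$ of two different
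time directions are not orthogonal, and $U_n''$ is symmetric. So the polynomial $c$ is the same
for all directions. Equation~\eqref{hess} thus holds for all $\rho_0\in\WW_0$, and also for
$\rho_0=\star$ if $c_0=0$.

The symmetry of third derivatives now gives
\[
\dd c(\rho'')\,(\rho_0,\rho')=\dd c(\rho')\,(\rho_0,\rho''),\qquad\rho',\rho''\in\WW .
\]
For given $\rho''$, choose $\rho_0,\rho'\in\WW_0$ with $(\rho_0,\rho'')=0$ and
$(\rho_0,\rho')\neq0$. It follows that $c$ is constant along $\WW$. Thus $c$ is a multiple of
$\Theta_1^{n-2}$ if $c_0\neq0$, and $c=0$ if $c_0=0$.

By Eq.~\eqref{hess}, the difference $U_n-\frac12c\,(R,R)$ is affine in the non-scalar
components. Being Lorentz invariant, it cannot depend on them. We arrive at
\[
U_n=F_n(\tau,\Theta_1)+\tfrac12\zeta_n\Theta_1^{n-2}(R,R)\qquad\text{if }c_0\neq0,
\]
with a homogeneous polynomial $F_n$ and a constant $\zeta_n$. If $c_0=0$, we have in addition
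$U_n''(\star,\cdot)=0$, so that $U_n=F_n(\tau)$.

These terms are produced by adding $F_n$ to $F$ and, for type~II, $(n-2)\zeta_n\Theta^{n-3}$ to
$\zeta$. Lower orders are not affected. Hence $\LL_R$ is of type~I or~II as a formal power
series.

It remains to show convergence. For type~I it is immediate. For type~II, restrict to the plane
of curvatures spanned by $1$ and $\star$. There $\LL_R''$ acts on the Weyl parts as $Z$, and
$P-ZR=F_x\exp(\Theta\star)$. So $Z$ and $\Theta$ are analytic on this plane, on which
$(x,\Theta)$ are local coordinates. Consequently $F=\LL_R-\frac12(ZR,R)$ and $\zeta$ are
analytic. This completes the proof of the theorem.

\section{Sample Lagrangians\label{sec:samples}}
\subsection{Hilbert Lagrangian plus Riemann tensor squared}
The model of Ref.~\cite{SVK}, without cosmological term, is
\[
\LL_R=-\frac{\tau}{8\pi G}-\frac{g_1}{4}R_{abcd}R^{abcd},\qquad g_1\neq0 .
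\]
It is not admissible, and a single Proca field suffices to see this. On spatial $\alpha$ the
form $\LL_R''$ is a non-zero multiple of $g_1\tr A^TA$. So $c_2,c_0\neq0$, and $\Hs_0$ is
invertible.

Near the vacuum, the form~\eqref{reduced} consists of an invertible block $\Hs'$ close to
$\Hs_0$, bordered by the linear form $\mathsf w(h)=E^ih^0_i$. Its determinant is
$-\det\Hs'\;\mathsf w^T\Hs'^{-1}\mathsf w$.

The solution of $\Hs_0(h,\alpha)=\mathsf w$ has a spatial $\alpha$. By rotation covariance,
$\alpha=v\wedge e$ with $v$ a non-zero multiple of $E$. Contracting the $\alpha$-equation with
$\alpha$ gives
\[
\mathsf w^T\Hs_0^{-1}\mathsf w=-\LL_R''(\rho,\rho)\propto g_1|E|^2 .
\]
Hence $\Hs$ is invertible for all weak fields with $E\neq0$, and only the ten gauge constraints
remain. The $18+4$ canonical pairs then carry
\begin{equation}
\boxed{22-10=12}
\end{equation}
degrees of freedom. The linearized theory has eleven, namely eight gravitational modes and three
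polarizations of the vector field. The twelfth mode is absent at the vacuum and is activated by
an arbitrarily weak electric field.

\subsection{Functions of the Ricci tensor}
Suppose that an admissible $\LL_R$ depends only on the Ricci tensor. It then contains no Weyl
part, so $Z=0$, and it does not depend on $\tilde\tau$. By the theorem it is a function of the
Ricci scalar alone. Terms such as $R_{\mu\nu}R^{\mu\nu}$, $R_{\mu\nu}R^{\nu\mu}$ and
$R_{(\mu\nu)}R^{(\mu\nu)}$ are thus excluded, although they leave $c_2=c_0=0$. The same applies
to determinantal Lagrangians built from the Ricci tensor.

\subsection{Lagrangians containing the full Riemann tensor}
For $\zeta=0$, type~II reduces to functions of $\tau$ and $\tilde\tau$. These are known to
describe a graviton and a pseudoscalar~\cite{BJMT,PS}. For $\zeta\neq0$ the Weyl tensor enters
as well. The choice $F=x-\frac12k_3\Theta^2$ with constant $\zeta$ and $Z(0)=0$ gives
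\[
\LL_R=\tau+\frac{\tilde\tau^2}{2k_3}-\frac{\tau\tilde\tau^2}{2k_3^2}
+\frac{\zeta\tilde\tau}{2k_3}(R,R)+O(R^4).
\]
Scalar couplings to the Euler density in first-order gravity have been considered before, for
instance in Ref.~\cite{TZ}. Equation~\eqref{Z} fixes the Pontryagin coupling that has to
accompany such a coupling here: $\dd Z_2/\dd Z_1=\tan2\Theta$.

\section{Summary and Conclusions}
We have determined for which analytic Lagrangians the generic Einstein-type equation can be
coupled to massive vector fields without loss of constraints.
\begin{enumerate}
\item The admissible Lagrangians are exactly those of Eqs.~\eqref{family} and~\eqref{Z}. The
$Z$-term does not contribute to $\vartheta$. With
$\mathcal R^\mu{}_\nu=(zR)^{\beta\mu}{}_{\beta\nu}$, Eq.~\eqref{generic} therefore always takes
the form
\[
\boxed{F_x\,\mathcal R^\mu{}_\nu-\delta^\mu_\nu F=-\theta_\nu{}^\mu .}
\]
\item Each of the $d_0+n_v$ primary constraints generates a secondary one. In the linearized
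theories, whose spectra are known~\cite{YN,PS}, these form second-class pairs. The bracket
between them stays invertible order by order in the amplitude. In this sense there are
$2+n_s+3n_v$ degrees of freedom for type~I, and $3+n_s+3n_v$ for type~II.
\item Spin-$2$ torsion and non-topological quadratic terms in the trace-free Ricci tensor are
ruled out by the constraints alone. No sign condition on the couplings is needed.
\item The Hilbert plus Riemann-squared model gives a single Proca field a fourth mode.
\end{enumerate}
A cosmological term does not enter Eqs.~\eqref{K} and~\eqref{B} and may be added to either type.

The classification is local near flat space, assumes metric compatibility, and allows
arbitrarily many vector fields in the definition of admissibility. Lagrangians with nonmetricity
or with explicit torsion dependence are not covered, and no claim is made about hyperbolicity.
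If the field strength is formed with the exterior derivative instead of Eq.~\eqref{proca}, the
source is the metric energy-momentum tensor and the present restriction does not arise.

\appendix
\section{Proca fields as arbitrary sources\label{app:source}}
\begin{proposition}\label{prop:source}
There is a finite number of Proca fields with the following property. All data
$(e,\omega_i,R_{0i})$ sufficiently close to flat data can be completed, near a given point, by
weak matter data that satisfy Eq.~\eqref{generic} and the Gauss law. Three of the electric
fields are linearly independent.
\end{proposition}
\begin{proof}
The Gauss law equates $D\pi$ to the spin density, which is proportional to
$\sum_jE_j\wedge a_j$. Prescribe the fields $a_c$ on the hypersurface such that, at the given
point and for flat gravitational data, we have the following weak configuration:
\begin{enumerate}
\item the three electric fields of section~\ref{sec:probe}, with $a=0$;
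\item fields with $a=0$, $f=0$ and symmetric $M$;
\item fields with $M=0$ and $a\neq0$.
\end{enumerate}
The spin density vanishes. As in section~\ref{sec:probe}, we arrange $\theta=0$, with the mass
term carried by the third group.

Now vary the velocities $M_{0k}$, that is, the electric fields. The second group gives
$\delta\theta_\nu{}^\mu=\delta f^{\lambda\mu}M_{\nu\lambda}$ and no spin. Finitely many such
fields span the trace-free tensors. The third group gives $\delta\theta=0$ and the spin
densities $\delta E\wedge a$. Finitely many such fields span $\VV$. The first group changes the
trace $\theta_\mu{}^\mu=\sum_j(\frac12f_j^2-2m_j^2a_j^2)$.

The map from the velocities to $\theta$ and the spin density is therefore a submersion. The
implicit function theorem yields the required velocities as smooth functions on a neighbourhood
of the point.
\end{proof}

\section{Leading-order solutions of Eq.~\eqref{B}\label{app:commute}}
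We use the gauge in which $e^0$ vanishes on the hypersurface. Let $\mathcal A$ be one of the
following spaces of spatial $\alpha$:
\begin{itemize}
\item[(a)] the forms $v\wedge e$;
\item[(b)] those with trace-free $A$, or those with arbitrary $A$.
\end{itemize}

\begin{proposition}\label{prop:commute}
Let $\beta=b(\alpha;R)$ be linear in $\alpha\in\mathcal A$ and a homogeneous polynomial of
degree $j$ in the frame components of $R$. If $j=0$, assume $b(v\wedge e)=0$. Suppose that
Eq.~\eqref{B} holds for all $\mathcal A$-valued fields $\alpha,\alpha'$ and all gravitational
data. Then $b$ is spatial. In case~(b), $b=c(R)\,\alpha$ with a polynomial $c$, which vanishes
if $j=0$.
\end{proposition}
\begin{proof}
Multiplying $\alpha'$ by an arbitrary function in Eq.~\eqref{B} gives
\[
\Xi\equiv\langle\alpha\wedge\beta'\rangle=\langle\beta\wedge\alpha'\rangle .
\]
Equation~\eqref{B} itself can be rewritten as
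\begin{equation}\label{dXi}
\dd\Xi=\langle D\alpha\wedge\beta'\rangle-\langle D\alpha'\wedge\beta\rangle .
\end{equation}

We first show that $b(v\wedge e)$ is spatial. This is trivial for $j=0$, so let $j\geq1$. Take
$\alpha=v\wedge e$ and $\alpha'=v'\wedge e$ with constant $v,v'$, and let $\omega=0$ at the
point.

If also $\dd e=0$, then $\dd\Xi=0$ for arbitrary gradients of $R_{0i}$ and all gradients of $B$
with $\dd B=0$. So $\Xi$ does not depend on $R_{0i}$. Regard the $2$-forms $\Xi$ and $B^I$,
$I=1,\dots,6$, as vectors. Then $\partial\Xi/\partial B^I$ preserves every plane, and is thus a
multiple $\sigma_I$ of the identity. The symmetry of second derivatives makes $\sigma_I$
constant. Hence $\Xi=\sigma_I(v,v')B^I$.

This expression does not contain the coframe. So $\dd\Xi=0$ also for arbitrary $\dd e^k$. With
$\gamma^k(v)=b(v\wedge e)^{0k}$, Eq.~\eqref{dXi} now gives
\[
v\times\gamma(v')=v'\times\gamma(v).
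\]
Each form component of $\gamma$ is a $3\times3$ matrix $\Gamma$, for which this equation reads
$(\tr\Gamma-\Gamma^T)(v\times v')=0$. Thus $\gamma=0$, which settles case~(a).

In case~(b), every $\alpha'\in\mathcal A$ satisfies
\[
\langle(v\wedge e)\wedge\beta'\rangle=\langle b(v\wedge e)\wedge\alpha'\rangle=0,
\]
since both factors on the right are spatial. This means
$\epsilon_{klm}e^l\wedge\beta'^{0m}=0$. Hence $\beta'$ is spatial, and $\Xi=0$.

Only the part $\omega^0{}_l\wedge\alpha^{lk}$ of $D\alpha$ then contributes to Eq.~\eqref{dXi},
and $\omega^0{}_l$ is arbitrary. Representing $\beta$ by a matrix $b(A)$, we obtain
\begin{equation}\label{cof}
A\times b(A')=A'\times b(A).
\end{equation}

Take $A=p\otimes r$ and $A'=p'\otimes r'$, with $p\perp r$ and $p'\perp r'$. Contraction with
$p$ on the first index annihilates the left-hand side of Eq.~\eqref{cof}. Therefore
\[
\big((p\times p')^Tb(A)\big)\times r'=0 .
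\]
For $u\perp p$ choose $p'=u\times r'$, so that $p\times p'=(p\cdot r')u$. Since $r'$ is
arbitrary, $u^Tb(A)=0$. In the same way, $b(A)u=0$ for $u\perp r$.

So $b(p\otimes r)$ is a multiple of $p\otimes r$. By linearity the factor is constant on each
of the subspaces $p\otimes p^\perp$ and $r^\perp\otimes r$. These subspaces are linked by their
intersections and span the trace-free matrices. Hence $b(A)=cA$ for all trace-free $A$.

If $A=1$ belongs to $\mathcal A$, Eq.~\eqref{cof} gives $(p\otimes r)\times(b(1)-c)=0$ for all
$p\perp r$. This says that $u^T(b(1)-c)u'=0$ whenever $u\perp p$ and $u'\perp r$. Every pair
$u,u'$ arises in this way, so $b(1)=c$. Finally, for $j=0$ the assumption $b(v\wedge e)=0$
forces $c=0$.
\end{proof}

\end{document}
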